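\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\cG}{\mathcal{G}}
\newcommand{\COVER}{\textsc{Succinct-Cover}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\poly}{poly}

\title{The Complexity of Colonel Blotto Games with a Majority Objective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-player discrete Colonel Blotto games in which each player tries to capture more than half of the total battlefield value, as in an electoral college.
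If the players instead maximize the expected value they capture, an equilibrium can be found in polynomial time.
We show that the majority objective makes the game complete for exponential time.
More precisely, computing its value to within an error $\eps$ given in binary is EXP-complete, even with common values and unary budgets.
This proves a conjecture of Behnezhad, Blum, Derakhshan, Hajiaghayi, Papadimitriou, and Seddighin (EC 2019), and it rules out a polynomial-time algorithm unconditionally.
The result holds when ties go to a fixed player, as in the conjecture, and also when tied battlefields are split equally.
Under the first rule, it is EXP-hard even to find the equilibrium probability of one specified allocation.
Finally, we give games in which every equilibrium has exponentially large support.
\end{abstract}

\section{Introduction}

In a Colonel Blotto game, players simultaneously divide their resources among battlefields, and each battlefield goes to the player who sends the most.
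Two objectives have accompanied the model throughout its history.
Under the \emph{additive} objective, a player maximizes the expected total value of the battlefields it captures~\cite{gross}.
Under the \emph{majority} objective, it maximizes the probability of capturing more than half of the total value.
Borel's example of 1921, where a player must prevail in two of three positions, is of the second kind~\cite{borel}.
So is the best-known application: a presidential candidate wants a majority of the electoral votes and gains nothing from a larger margin.

The complexity of the additive game is now well understood.
With two players and common values, an exact equilibrium can be found in polynomial time~\cite{duels,fast}.
Bichler and Ghosh~\cite{bg1} proved that the game with many players and player-specific values is PPAD-complete.
The cases in between have since been classified~\cite{pk,bg3}.
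The upper bounds rest on the fact that an additive payoff depends only on the marginal distributions of a mixed strategy on single battlefields.
These marginals have a polynomial-size description, although there are exponentially many allocations.

The probability of winning a majority depends on the whole joint distribution, and no comparable description is known.
The obvious algorithm solves an exponentially large linear program.
Behnezhad, Blum, Derakhshan, Hajiaghayi, Papadimitriou, and Seddighin~\cite[Section~8]{beyond} conjectured that finding maximin strategies for this objective is complete for exponential time.
They proved this for a generalization in which the utility is an arbitrary function of the two allocations, supplied as part of the input.
The question they left is whether the same complexity arises when the input is only two budgets and a list of values.

Our main result is that it does.
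It is EXP-complete to compute the value of a two-player majority Blotto game to within an error given in binary (Theorems~\ref{thm:hard} and~\ref{thm:member}).
The budgets may be written in unary.
The result holds for the tie-breaking rule of~\cite{beyond}, which gives every tie to player~2, and for the rule that splits a tied battlefield equally.
Since $\mathrm{P}\neq\mathrm{EXP}$, no complexity assumption is needed to conclude that the problem has no polynomial-time algorithm.

The hardness is not caused by the length of the output.
Under the tie-breaking rule of~\cite{beyond}, it is EXP-hard to find the probability with which a maximin strategy puts all resources on one given battlefield (Corollary~\ref{cor:entry}).
We also show that the compact descriptions of the additive game have no counterpart here.
Equilibria may require exponentially large support, and they cannot always be sampled by polynomial-size circuits unless $\mathrm{EXP}=\mathrm{PSPACE}$ (Corollary~\ref{cor:support}).

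The difficulty in the proof is that the game offers almost nothing to program.
Battlefields differ only in their values, every allocation is allowed, and the winner is decided by one linear inequality.
Known EXP-hardness proofs for zero-sum games write a computation into the payoff function.
We have to express it through correlations that one player must produce in order to be safe against all replies of the other.

Our lower bound uses values with polynomially many bits and an inverse-exponential error.
In this regime the additive two-player game is in P and the additive multiplayer game is in PPAD.
The high precision is necessary unless $\mathrm{EXP}=\Sigma_2^p$ (Section~\ref{sec:member}).

Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:overview} outlines the argument.
The formal construction follows, and we end with open problems.

\subsection{Related Work}

For the additive objective, Roberson~\cite{roberson} solved the continuous game with equal values, and Hart~\cite{hart} studied its discrete version.
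Polynomial-time algorithms for the discrete two-player game appear in~\cite{duels,fast}, and an approximation scheme for the continuous game in~\cite{bg2}.
After the PPAD-completeness theorem of~\cite{bg1}, Pollatos and Kontogiannis~\cite{pk} proved hardness for five players.
Bichler and Ghosh~\cite{bg3} then proved it for two players with player-specific values and for three players with common values.
All of these papers use payoffs that are sums over battlefields.

Behnezhad et al.~\cite{elections} introduced $(u,p)$-maximin strategies, which secure value at least $u$ with probability at least $p$, and gave approximation algorithms.
Approximation schemes for strategies of constant support are given in~\cite{beyond}, which is the work closest to ours.
Our theorem implies that deciding whether a $(u,p)$-maximin strategy exists is EXP-complete.

For zero-sum games whose payoffs are given by a circuit, the exact value is EXP-hard to compute~\cite{fks}.
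Approximating it to inverse-polynomial error lies in the second level of the polynomial hierarchy~\cite{ly,fiku}.

Several ingredients of our proof are borrowed.
The gap in our starting problem uses the low-degree encoding of a computation from Feige and Kilian's work on refereed games~\cite{fk}, Shen's linearization operator~\cite{shen}, and the usual cycle gadget for three-dimensional matching~\cite{gj}.
Packing equations into the digits of integers goes back to Karp~\cite{karp}.
Using an average to force a weight inequality to be tight is reminiscent of hardness proofs for the least core of weighted voting games~\cite{elkind}.
Under equal splitting we play even allocations against odd ones, as in~\cite{hart}.

\section{Model and Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and use $\Ind[\cdot]$ for indicators.
For a vector $g$ and an index set $S$, let $g(S)=\sum_{j\in S}g_j$.

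A \emph{majority Blotto game} $\cG$ has two players with positive integer budgets $B_1,B_2$, and $m$ battlefields with positive integer values $v_j$.
The players choose allocations $a,b\in\mathbb{Z}_{\ge0}^m$ that sum to $B_1$ and $B_2$, respectively.
Battlefield $j$ goes to player~1 if $a_j>b_j$ and to player~2 if $a_j<b_j$.
We consider two rules for the case $a_j=b_j$, which includes empty battlefields.
\begin{itemize}
\item Under \emph{priority} tie-breaking, player~2 receives $v_j$.
\item Under \emph{equal splitting}, each player receives $v_j/2$.
\end{itemize}
A player \emph{wins} if it receives more than half of the total value.
The winner has payoff $1$ and the loser has payoff $0$.
A draw gives each player $1/2$, although our proofs do not depend on this choice.
Extra resources never hurt, so allowing unspent resources would not change the value of the game.

\paragraph{Value and approximate equilibria.}
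For a mixed strategy $x$ of player~1, let $\loss(x,b)$ be one minus its expected payoff against $b$.
The value of the game is
\[
\val(\cG)=1-\min_x\max_b\loss(x,b).
\]
The Nash equilibria are the pairs of maximin strategies.
In an $\eps$-Nash equilibrium ($\eps$-NE), no deviation gains more than $\eps$.
Player~1's payoff in an $\eps$-NE is within $\eps$ of $\val(\cG)$, and its strategy guarantees at least $\val(\cG)-2\eps$.

\paragraph{Computational problem.}
The \emph{value problem} takes a game $\cG$ and rationals $p$ and $\eps>0$.
It asks us to distinguish $\val(\cG)\ge p$ from $\val(\cG)\le p-\eps$.
As in~\cite{bg1}, budgets are written in unary and all other numbers in binary.
The payoff of any $(\eps/3)$-NE decides the value problem.

\paragraph{Succinct-Cover.}
We reduce from the following problem about exponentially large hypergraphs.

\begin{definition}[\COVER]
We are given an integer $\ell\ge50$ in unary and Boolean circuits that decide the vertices and edges of a hypergraph.
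The vertices form three classes $V_1,V_2,V_3$, each a subset of its own copy of $\{0,1\}^\ell$.
Every edge is a nonempty set with at most one vertex from each class.
The \emph{defect} of nonnegative edge weights $(\chi_e)$ is
\[
\max_{w\in V_1\cup V_2\cup V_3}\Bigl|\sum_{e\ni w}\chi_e-1\Bigr|.
\]
In a yes-instance, some set of edges partitions the vertices.
In a no-instance, all nonnegative edge weights have defect at least $2^{-\ell}$.
\end{definition}

\begin{lemma}\label{lm:cover}
Distinguishing yes-instances from no-instances of \COVER{} is EXP-hard under polynomial-time many-one reductions.
\end{lemma}

The proof does not involve games and is given in Appendix~\ref{app:cover}.

\section{Technical Overview}\label{sec:overview}

\subsection{Hardness}

Most of the work takes place in an \emph{evasion game}.
An evader chooses at most $k$ elements whose total weight reaches a threshold.
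A searcher simultaneously inspects $h$ elements and catches the evader if the two sets meet.
Each of the exponentially many possible inspections imposes a linear constraint on the evader's mixed strategy.
We arrange that the binding constraints describe a fractional cover.

\paragraph{Probes.}
There are two kinds of elements, \emph{probes} and \emph{data}.
To reach the threshold, the evader takes either two probes, or one probe and a heavy set $S$ of data.
Two probes are slightly too easy to find, so the evader must sometimes use data.
The searcher can inspect $j$ data elements and spend the rest of its inspections on probes.
To attain a certain benchmark, the evader must therefore choose $S$ so that
\begin{equation}\label{eq:avoid}
\Pr[S\cap Z=\emptyset]\ge\kappa_{|Z|}\qquad\text{for every set $Z$ of at most $h$ data elements,}
\end{equation}
where $\kappa_0,\dots,\kappa_h$ is an explicit sequence.

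\paragraph{From one inequality to many equations.}
For single elements, \eqref{eq:avoid} forces all data elements to be used equally often.
This fixes the expected weight of $S$, and we place the threshold exactly at that expectation.
The weight of $S$ must then always equal the threshold.
Its digits can now enforce any polynomial-size system of integer linear equations that is consistent with equal marginals.

\paragraph{Displays.}
The numbers $\kappa_j$ turn out to be the avoidance probabilities of a distribution $\nu$ with full support on the subsets of $[h]$.
We set aside three blocks of $h$ data elements.
The equations force the \emph{number} of chosen elements in each block to be distributed as under $\nu$.
The inequalities \eqref{eq:avoid} inside a block are then tight on average, so each one is tight, and the block has law exactly $\nu$.
Thus polynomially many equations determine exponentially many probabilities.
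We name each vertex of the hypergraph by a subset of a block, and require the vertices displayed together to form an edge.
All vertices are displayed equally often, so the evader's strategy is a fractional cover.

\paragraph{Hiding the verification.}
The equations need auxiliary variables, and the searcher may inspect these too.
Two data elements that are never chosen together already violate \eqref{eq:avoid}, so a Boolean variable cannot be stored next to its negation.
We store each auxiliary variable as the number of elements chosen from a large group.
We also make many copies of the verification, of which only one random copy has to succeed.
Every pair of elements not lying in a common block then satisfies \eqref{eq:avoid} with room to spare.
Bonferroni's inequalities extend this to larger inspections.

\paragraph{Majority.}
We turn elements into battlefields of nearly equal value, so that player~1 cannot afford to lose any battlefield it attacks.
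One very valuable battlefield, the \emph{capital}, moves the threshold to exactly one half.
Player~1 may be tempted to withdraw resources from the capital.
Player~2 punishes this with a constant number of fixed allocations, and their effect on the value can be computed exactly.

\subsection{Membership}

The payoff matrix has exponential size, so linear programming solves the game in exponential time.
At inverse-polynomial error, sampling gives strategies of polynomial support, and the problem drops to $\Sigma_2^p$.

\section{Hardness for Computing the Value}\label{sec:hard}

\begin{theorem}\label{thm:hard}
The value problem for majority Blotto games is EXP-hard, both under priority tie-breaking and under equal splitting.
\end{theorem}

We reduce from \COVER.
Fix an instance.
Throughout the proof, ``polynomial'' means bounded by a fixed polynomial in its size.
The parameters are listed in Table~\ref{tab:params}.

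\begin{table}[htbp]
\centering
\begin{tabular}{c|c|l}
parameter & value & description\\ \hline
$h$ & $2\ell$ & number of inspections, and size of a block\\
$L$ & $100h^3$ & inverse density of the data\\
$\eta$ & $1/L$ & density of the data\\
$u$ & $(L-1)(h-1)$ & number of probes left after $h$ are inspected\\
$N$ & $u+h=L(h-1)+1$ & number of probes\\
$\lambda_*$ & $1-\frac{u(u+1)}{N(N-1)}$ & benchmark probability of being caught\\
$\xi$ & $1/(100N)$ & bound on the risk of using the reservoir
\end{tabular}
\caption{Parameters of the reduction}\label{tab:params}
\end{table}

Note that $u/(N-1)=1-\eta$ and $u\ge L\ell$.
Also, $\lambda_*=\eta\,(1+(1-\eta)(1-1/N))$ lies in $[1.9\eta,2\eta]$.
For $0\le j\le h$, define
\begin{equation}\label{eq:kappa}
\kappa_j=\frac{1}{2(N-1)}\left(\frac{h\,u(u+1)}{u+j}-(h-2)(u+j-1)\right).
\end{equation}
Substitution gives $\kappa_0=1$ and $\kappa_1=1-\eta$.

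\begin{lemma}\label{lm:nu}
There are positive rationals $\nu_0,\dots,\nu_h$ of polynomial bit length such that $\nu(X)=\nu_{|X|}$ is a distribution on the subsets of $[h]$ with the following properties.
\begin{enumerate}
\item[(a)] For every $Z\subseteq[h]$, we have $\Pr_{X\sim\nu}[X\cap Z=\emptyset]=\kappa_{|Z|}$.
\item[(b)] Let $\pi_s$ be the probability that $X$ contains $s$ given elements. Then $\pi_1=\eta$, $\pi_2\le\eta^2/20$, and $\pi_s\le\eta^s$ for $s\le\ell$.
\item[(c)] Let $q_i=\binom hi\nu_i$. For $0\le i<h$, we can compute polynomially bounded positive integers $A_i,A'_i$ with $A_iq_i=A'_iq_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $(\nabla\kappa)_j=\kappa_j-\kappa_{j+1}$ and $\gamma=hu(u+1)/(2(N-1))$.
The sequence $\kappa$ is strictly decreasing.
For $s\ge2$, its affine part disappears under $\nabla^s$, so
\[
(\nabla^s\kappa)_j=\frac{\gamma\,s!}{(u+j)(u+j+1)\cdots(u+j+s)}>0.
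\]
In particular, $\kappa$ is convex, and $\kappa_h\ge1-h\eta>0$.
Hence the numbers $\nu_i=(\nabla^i\kappa)_{h-i}$ are all positive.
Binomial inversion gives $\sum_i\binom{h-j}{i}\nu_i=\kappa_j$.
This proves (a), and the case $j=0$ shows that $\nu$ is a distribution.

By inclusion--exclusion, $\pi_s=(\nabla^s\kappa)_0$.
Thus $\pi_1=\eta$ and $\pi_2=h/((N-1)(u+2))\le2\eta/u\le\eta^2/20$.
For $3\le s\le\ell$, we have $\pi_s/\pi_{s-1}=s/(u+s)\le\eta$.
This proves (b).

For $i\ge2$, we have $q_{i+1}/q_i=(h-i)/(u+h-i-1)$.
Each of $q_0,q_1,q_2$ is itself a ratio of polynomially bounded integers.
This proves (c).
\end{proof}

\paragraph{The data.}
We first describe the set $D$ of data elements.
It contains three \emph{blocks} of $h$ \emph{display elements} each.
A set $S\subseteq D$ induces a pattern $\sigma\in\{0,1\}^{3h}$ on them.
Block $c$ \emph{shows} the vertex $w\in V_c$ if its pattern is $w$ followed by the bitwise complement of $w$.
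Such a block contains exactly $\ell$ ones.
We call $\sigma$ \emph{legal} if the set of vertices it shows is empty or is an edge.
Let $n_c(\sigma)$ be the number of ones in block $c$, and define
\[
F_{c,i}(\sigma)=A_i\Ind[n_c(\sigma)=i]-A'_i\Ind[n_c(\sigma)=i+1],\qquad c\in[3],\ 0\le i<h.
\]

Take a polynomial-size circuit of AND and NOT gates that computes the legality of $\sigma$ and all the indicators $\Ind[n_c(\sigma)=i]$.
Let $z(\sigma)$ be its vector of gate values.
Over the integers, an AND gate with Boolean inputs $z',z''$ and output $z$ is described by $z\ge0$, $z\le z'$, $z\le z''$, and $z\ge z'+z''-1$.
A NOT gate is described by a linear equation.
We thus obtain polynomially many affine forms $f_t$, with polynomially bounded integer coefficients, such that for Boolean $\sigma$ and integer vectors $y,z$,
\begin{equation}\label{eq:forms}
f_t(\sigma,y,z)\ge0\text{ for all }t
\iff
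\sigma\text{ is legal},\quad y=F(\sigma),\quad z=z(\sigma).
\end{equation}
Let $Y$ be the largest of the $A_i$ and $A'_i$.
Choose a polynomially bounded integer $M\ge10Y$ such that $|f_t|\le M/10$ whenever the coordinates of $\sigma$ and $z$ lie in $[-1,1]$ and those of $y$ lie in $[-Y,Y]$.

Besides the display elements, $D$ contains $2L$ \emph{switches} and the following disjoint groups, which we call \emph{counters}.
The \emph{count} of a counter is the number of its elements in $S$.
\begin{itemize}
\item For each coordinate of $y$, there is a counter of size $LM$. We read that coordinate as the count minus $M$.
\item For each unordered pair $\Pi$ of distinct switches and each coordinate of $z$, there is a counter of size $LM$. These counts, minus $M$, form a vector $z^\Pi$.
\item For each pair $\Pi$ and each $t$, there is a \emph{slack counter} $C_{\Pi,t}$ of size
\[
L\bigl(f_t(\eta\Ind,0,0)+2M(1-\eta)\bigr),
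\]
where $\eta\Ind$ is the vector with all entries $\eta$. This size is an integer in $[1.8LM,2.1LM]$.
\item Let $n'$ be the number of data elements introduced so far, and set $k=10n'+1$. There is one \emph{filler counter} of size $L(k-1)-n'$.
\end{itemize}
Thus $\eta|D|=k-1$ and $k\ge h+2$.
We want $S$ to satisfy the equations
\begin{align}
|S|&=k-1,\label{eq:size}\\
|S\cap\{\text{switches}\}|&=2,\label{eq:switch}\\
|S\cap C_{\Pi,t}|&=f_t(\sigma,y,z^\Pi)+M(2-|S\cap\Pi|)\qquad\text{for all $\Pi$ and $t$.}\label{eq:slack}
\end{align}
Suppose that they hold.
For the pair $\Pi$ of switches in $S$, \eqref{eq:slack} gives $f_t(\sigma,y,z^\Pi)\ge0$ for all $t$.
By \eqref{eq:forms}, $\sigma$ is then legal and $y=F(\sigma)$.

Number the equations $1,\dots,E$, starting with \eqref{eq:size}.
Each is affine in the indicator vector of $S$, has integer coefficients, and holds when that vector is replaced by $\eta\Ind$.
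So equation $i$ can be written as $d_i(S)=0$, where
\[
d_i(S)=\sum_{j\in D}c_{ij}\bigl(\Ind[j\in S]-\eta\bigr)
\]
is integer-valued, the $c_{ij}$ are integers, and $c_{1j}=1$.
Let $K=\max_i\sum_j|c_{ij}|$, so that $|d_i(S)|\le K$.
Give element $j$ the weight
\[
g_j=\sum_{i=1}^E(K+1)^{E-i}c_{ij}.
\]
This is a positive integer of polynomial bit length.
Call $S\subseteq D$ \emph{heavy} if $g(S)\ge\eta\,g(D)$.
We have $g(S)-\eta\,g(D)=\sum_i(K+1)^{E-i}d_i(S)$.
Therefore $\eta\,g(D)$ is an integer, and $S$ is heavy exactly when all $d_i(S)$ vanish or the first nonzero one is positive.
In particular, a heavy set has at least $k-1$ elements.

\paragraph{The evasion game.}
Let $U$ consist of $D$ and $N$ \emph{probes}, each of weight $g(D)+1$.
Put $\tau=g(D)+1+\eta\,g(D)$.
A subset of $U$ is \emph{feasible} if it has at most $k$ elements and weight at least $\tau$.
An \emph{evader strategy} is a distribution over feasible sets.
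Its \emph{risk} is the largest probability with which it meets a fixed set of at most $h$ elements.

Every feasible set either contains two probes, or consists of one probe and a heavy set of size $k-1$.
Two probes alone are feasible.
Shrinking each set of the first kind to two probes increases neither the risk nor the size of the support, so we assume this has been done.

Suppose that the evader uses a set of the second kind with probability $\alpha$.
Conditional on this event, let $S$ be its heavy set, and write $Q(Z)=\Pr[S\cap Z=\emptyset]$.
Consider an inspection of a set $Z\subseteq D$ of size $j$, together with a uniformly random set of $h-j$ probes.
It leaves $u+j$ probes uninspected, so the evader escapes with probability
\begin{equation}\label{eq:escape}
\frac{u+j}{N(N-1)}\Bigl(\alpha(N-1)Q(Z)+(1-\alpha)(u+j-1)\Bigr).
\end{equation}
By \eqref{eq:kappa}, this equals $1-\lambda_*$ when $\alpha=2/h$ and $Q(Z)=\kappa_j$.

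\paragraph{Analysis of the evasion game.}
We first show that a partition of the vertices lets the evader attain the benchmark.

\begin{lemma}\label{lm:yes}
In a yes-instance, there is an evader strategy of risk at most $\lambda_*$ that uses each element with probability at most $2\eta/h$.
\end{lemma}

\begin{proof}
We construct a random set $S\subseteq D$ that always satisfies \eqref{eq:size}--\eqref{eq:slack}, contains each element with probability $\eta$, and satisfies \eqref{eq:avoid}.
This suffices.
Indeed, let the evader play $S$ and an independent uniform probe with probability $2/h$, and a uniform pair of probes otherwise.
By symmetry among the probes, \eqref{eq:escape} then applies to every fixed inspection of size $h$, so the risk is at most $\lambda_*$.
A data element is used with probability $2\eta/h$, and a probe with probability $(2-2/h)/N\le2\eta/h$.

\smallskip\noindent\emph{The displays.}
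Let $\mathcal M$ be a set of edges that partitions the vertices, and put $\zeta=|\mathcal M|\nu_\ell$.
By Lemma~\ref{lm:nu}(b), $\zeta\le3\cdot2^\ell\eta^\ell\le\eta^3$.
For each $e\in\mathcal M$, with probability $\nu_\ell$, show the vertices of $e$ and leave any other block empty.
This places a measure $\nu^c$ of total mass $\zeta$ on the patterns of block $c$.
It gives mass $\nu_\ell$ to each pattern that shows a vertex, and its remaining mass, at most $\zeta\le\nu_0$, to the empty pattern.
Hence $\nu-\nu^c\ge0$.
With the remaining probability $1-\zeta$, draw the three blocks independently from the distributions $(\nu-\nu^c)/(1-\zeta)$.
In this case no vertex is shown.
So $\sigma$ is always legal, and every block has law $\nu$.
By Lemma~\ref{lm:nu}(c), $\Exp F(\sigma)=0$.

\smallskip\noindent\emph{The switches and counters.}
Independently of $\sigma$, choose one of the $J=L(2L-1)$ pairs of switches uniformly, put it in $S$, and call it \emph{active}.
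Set $y=F(\sigma)$, and set $z^\Pi=z(\sigma)$ for the active pair.
For every other pair, use fresh randomness to set coordinate $s$ of $z^\Pi$ to $-1$ with probability $\Exp[z_s(\sigma)]/(J-1)$, and to $0$ otherwise.
Then $\Exp z^\Pi=0$ for every $\Pi$.
Determine the slack counts by \eqref{eq:slack} and the filler count by \eqref{eq:size}.

The counts for $y$ and $z^\Pi$ lie in $[0.9M,1.1M]$.
The slack counts lie in $[0,0.1M]$ for the active pair, by \eqref{eq:forms}, and in $[0.9M,2.1M]$ for the other pairs.
The filler count lies in $[9n',10n']$.
Consequently every count is at most $2\eta$ times the size of its counter.
Except in the slack counters of the active pair, the count minus one is at least $\eta/3$ times the size.

Finally, choose a uniformly random subset of the prescribed size inside each counter, independently.
Display elements, switches, and the elements of the counters for $y$ and $z^\Pi$ lie in $S$ with probability $\eta$.
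The equations hold at $\eta\Ind$, so taking expectations in \eqref{eq:slack} and then in \eqref{eq:size} gives the same for all remaining elements.

\smallskip\noindent\emph{Pairs and triples.}
Condition on all choices before the final step.
Any $s$ counter elements are then all chosen with probability at most $(2\eta)^s$.
If $s\le2$ and none of them lies in a slack counter of the active pair, the probability is at least $(\eta/3)^s$.
We obtain the following lower bounds on the probability that two given elements both lie in $S$.
\begin{center}
\begin{tabular}{l|l}
two counter elements & $(1-2/J)\eta^2/9$\\
a counter element and a display element & $(1-1/J)\eta^2/3$\\
a counter element and a switch & $(\eta-1/J)\eta/3$\\
two switches & $1/J$\\
a switch and a display element & $\eta^2$\\
display elements of different blocks & $(\eta-\zeta)^2$
\end{tabular}
\end{center}
Each bound is at least $\eta^2/10\ge\pi_2+\eta^2/20$.
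Two elements of the same block are both chosen with probability exactly $\pi_2$.

Any $s\le3$ display elements are all chosen with probability at most $\zeta+(1-\zeta)^{-2}\eta^s\le3\eta^s$.
Any $s$ switches are all chosen with probability at most $\eta^s$, independently of the displays.
So any three data elements are all chosen with probability at most $24\eta^3$.

\smallskip\noindent\emph{All inspections.}
Let $Z\subseteq D$ have size $j\le h$.
If $j\le1$ or $Z$ lies in one block, then $Q(Z)=\kappa_j$.
Otherwise $Z$ contains a pair from the table, and the third Bonferroni inequality gives
\[
Q(Z)\ \ge\ 1-j\eta+\binom j2\pi_2+\frac{\eta^2}{20}-4h^3\eta^3
\ \ge\ 1-j\eta+\binom j2\pi_2\ \ge\ \kappa_j.
\]
The middle step uses $\eta=1/(100h^3)$.
The last step is the second Bonferroni inequality for $\nu$.
\end{proof}

Conversely, every strategy that comes close to the benchmark contains a fractional cover.

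\begin{lemma}\label{lm:no}
We can compute in polynomial time a rational $\delta_0>0$ with the following property.
Every evader strategy of risk at most $\lambda_*+\delta_0$ yields nonnegative edge weights of defect less than $2^{-\ell}$.
The support of these weights is no larger than the support of the strategy.
\end{lemma}

\begin{proof}
Consider a strategy of risk at most $\lambda_*+\delta$, where $0<\delta\le N^{-2}$.
We write $O^*(\delta)$ for a quantity of absolute value at most $2^{\poly}\delta$, with a polynomial that does not depend on $\delta$ or on the strategy.

\smallskip\noindent\emph{The avoidance constraints.}
Expression \eqref{eq:escape} is at least $1-\lambda_*-\delta$ for every $Z$.
Taking $Z=\emptyset$ gives $\alpha h\ge2-N^2\delta\ge1$, and hence $1/\alpha\le h/2+O^*(\delta)$.
For $|Z|=j\ge1$, rearranging gives
\[
(N-1)Q(Z)\ \ge\ (u+j-1)-\frac1\alpha\left(u+j-1-\frac{u(u+1)}{u+j}\right)-O^*(\delta).
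\]
The large bracket is nonnegative.
We may therefore replace $1/\alpha$ by its upper bound, which yields
\begin{equation}\label{eq:approx}
Q(Z)\ge\kappa_{|Z|}-O^*(\delta)\qquad\text{for all $Z\subseteq D$ with $|Z|\le h$.}
\end{equation}
In particular, every data element lies in $S$ with probability at most $\eta+O^*(\delta)$.
These probabilities sum to $k-1=\eta|D|$.
So all of them are within some $\delta_1=O^*(\delta)$ of $\eta$.

\smallskip\noindent\emph{The equations.}
Let $p_i$ be the probability that at least one of $d_1(S),\dots,d_i(S)$ is nonzero, with $p_0=0$.
Since $S$ is heavy, $d_i(S)\ge1$ whenever it is the first nonzero term.
Therefore
\[
K\delta_1\ \ge\ \Exp d_i(S)\ \ge\ (p_i-p_{i-1})-Kp_{i-1}.
\]
By induction, $p_E\le((K+1)^E-1)\delta_1=O^*(\delta)$.
Thus $\sigma$ is legal and $y=F(\sigma)$, except with probability $O^*(\delta)$.
Both $y$ and $F(\sigma)$ are polynomially bounded, and each coordinate of $\Exp y$ has absolute value at most $LM\delta_1$.
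Hence $\Exp F_{c,i}(\sigma)=O^*(\delta)$ for all $c$ and $i$.

\smallskip\noindent\emph{The law of a block.}
Fix a block $c$, and let $q'_i=\Pr[n_c(\sigma)=i]$.
Dividing $\Exp F_{c,i}(\sigma)$ by $A_iq_i=A'_iq_{i+1}\ge2^{-\poly}$ gives
\[
q'_i/q_i-q'_{i+1}/q_{i+1}=O^*(\delta).
\]
Both $q$ and $q'$ sum to one, so $q'_i=q_i+O^*(\delta)$ for all $i$.
The average of $Q(Z)$ over the $j$-subsets $Z$ of the block is therefore
\[
\sum_iq'_i\,\frac{\binom{h-i}{j}}{\binom hj}=\kappa_j+O^*(\delta).
\]
There are at most $2^h$ such subsets, and each satisfies \eqref{eq:approx}.
Hence $Q(Z)=\kappa_{|Z|}+O^*(\delta)$ for every subset $Z$ of the block.
By inclusion--exclusion, each pattern of the block has its probability under $\nu$, up to $O^*(\delta)$.

\smallskip\noindent\emph{The cover.}
For an edge $e$, let $\chi_e$ be the probability that the set of shown vertices equals $e$, divided by $\nu_\ell$.
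Every vertex is shown with probability $\nu_\ell+O^*(\delta)$, and $\sigma$ is illegal with probability $O^*(\delta)$.
Since $\nu_\ell\ge2^{-\poly}$, the defect of $\chi$ is $O^*(\delta)$.
It is less than $2^{-\ell}$ for $\delta=\delta_0=2^{-\poly}$, with a sufficiently large fixed polynomial.
Each set played by the evader contributes to at most one $\chi_e$, which proves the claim about supports.
\end{proof}

\paragraph{The Blotto game.}
Add a \emph{reservoir} $R$ of $h(k+1)/\xi$ new elements of weight $g_j=0$.
The elements of $U\cup R$ are the \emph{core battlefields}.
Their number $n$ is at least $100k$.
Set
\[
\omega=4(g(U)+\tau),\qquad G=4h\omega,\qquad \theta=kG+2\tau-1,
\]
and give core battlefield $j$ the value $v_j=G+2g_j$.
A set of more than $k$ core battlefields has value above $\theta$, and a set of fewer than $k$ has value below $\theta$.
A set $T$ of exactly $k$ has value above $\theta$ if $T\cap U$ is feasible, and below $\theta$ otherwise.

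The rest of the game depends on the tie-breaking rule.
\begin{itemize}
\item Under priority tie-breaking, set $B_1=k+h+1$, $B_2=h$, and $r=1$.
\item Under equal splitting, add $h$ \emph{villages} of value $\omega$ each, and set $B_1=n+h+2k$, $B_2=n+h$, and $r=3$.
\end{itemize}
Let $W$ be the total value of the battlefields so far.
Add the \emph{capital}, indexed by $0$, with value $W-2\theta>0$.
Half of the total value is now $v_0+\theta$.
So a player who takes the capital outright wins if it receives more than $\theta$ elsewhere, and loses if it receives less.
The game can be built in polynomial time, and its budgets are polynomially bounded.

\paragraph{Analysis of the Blotto game.}
In a yes-instance, let $T^*$ be drawn from the strategy of Lemma~\ref{lm:yes} and then padded to size $k$ with uniformly random reservoir battlefields.
The next lemma says that searching the reservoir is a waste.

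\begin{lemma}\label{lm:reservoir}
In a yes-instance, let $Z$ be a set of at most $h$ core battlefields, and let $T'$ be a uniformly random $(k+1)$-subset of $R$.
Then
\[
\Pr[T^*\cap Z\ne\emptyset]/\lambda_*+2\Pr[T'\cap Z\ne\emptyset]\le1.
\]
\end{lemma}

\begin{proof}
If $Z\subseteq U$, this is the bound on the risk.
Otherwise $|Z\cap U|\le h-1$.
Let $c\le\lambda_*$ be the probability that $T^*$ meets $Z\cap U$.
Every feasible set contains a probe.
So adding a uniformly random probe to $Z\cap U$ raises this probability to at least $c+(1-c)/N$, which is still at most $\lambda_*$.
Hence $c\le\lambda_*-1/(2N)$.
Each of $T^*$ and $T'$ meets $Z\cap R$ with probability at most $h(k+1)/|R|=\xi$.
The claim follows because $3\xi\le1/(2N)$.
\end{proof}

\begin{lemma}\label{lm:transfer}
The following statements hold under both tie-breaking rules.
\begin{enumerate}
\item[(a)] Suppose that $\loss(x,b)\le\lambda<1/r$ for all $b$. Then there is an evader strategy of risk at most $\lambda/(1-r\lambda)$ whose support is no larger than that of $x$.
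\item[(b)] In a yes-instance, some strategy $x$ has $\loss(x,b)\le\lambda_*/(1+r\lambda_*)$ for all $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both rules are handled by the same plan.
For (a), we specify $r$ allocations of player~2, called \emph{checks}.
An allocation $a$ is \emph{regular} if it loses to none of them.
We assign a feasible set $S(a)$ to each regular $a$.
For each $h$-subset $Z$ of $U$, we give an allocation $b^Z$ that defeats every regular $a$ with $S(a)\cap Z\ne\emptyset$.
Since $x$ is regular with probability at least $1-r\lambda$, the law of $S(a)$ conditional on regularity then proves (a).

For (b), we specify a \emph{main strategy} $x_0$ and \emph{decoys} $x_1,\dots,x_r$ such that
\begin{equation}\label{eq:decoy}
\loss(x_0,b)/\lambda_*+\sum_{i=1}^r\loss(x_i,b)\le1\qquad\text{for every $b$.}
\end{equation}
Playing $x_0$ with probability $1/(1+r\lambda_*)$ and each decoy with probability $\lambda_*/(1+r\lambda_*)$ then proves (b).

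We carry out the plan here for priority tie-breaking, and in Appendix~\ref{app:split} for equal splitting.
The only check puts all $h$ resources on the capital.
If $a_0\le h$, the check takes the capital and at least $n-B_1>k$ core battlefields, so it wins.
A regular allocation therefore has $a_0\ge h+1$, and it must collect value at least $\theta$ with at most $k$ other resources.
So it puts one resource on each battlefield of a $k$-set $T$, and $S(a)=T\cap U$ is feasible.
Let $b^Z$ put one resource on each battlefield of $Z$.
If $Z$ meets $S(a)$, player~1 takes fewer than $k$ core battlefields and loses.

The main strategy puts $h+1$ resources on the capital and one on each battlefield of $T^*$.
The decoy puts $h$ resources on the capital and one on each battlefield of a uniformly random $(k+1)$-subset of $R$.
If $b$ is the check, the main strategy wins, and \eqref{eq:decoy} holds.
Otherwise both strategies take the capital.
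Each then wins unless it meets the set of at most $h$ core battlefields occupied by $b$.
So \eqref{eq:decoy} follows from Lemma~\ref{lm:reservoir}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\varphi(\lambda)=\lambda/(1+r\lambda)$.
This function is increasing, and its inverse is $\lambda\mapsto\lambda/(1-r\lambda)$.
Output the constructed game $\cG$ together with
\[
p=1-\varphi(\lambda_*),\qquad \eps=\varphi(\lambda_*+\delta_0)-\varphi(\lambda_*).
\]
Both numbers have polynomial bit length.
In a yes-instance, $\val(\cG)\ge p$ by Lemma~\ref{lm:transfer}(b).
Conversely, suppose that some strategy of player~1 guarantees $p-\eps$.
By Lemma~\ref{lm:transfer}(a), some evader strategy has risk at most $\lambda_*+\delta_0$.
By Lemma~\ref{lm:no}, the instance is not a no-instance.
Lemma~\ref{lm:cover} completes the proof.
\end{proof}

The time hierarchy theorem turns this into an unconditional lower bound.

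\begin{corollary}
There is a constant $c>0$ such that no deterministic algorithm solves the value problem in time $O(2^{s^c})$ on inputs of length $s$.
\end{corollary}

\begin{proof}
Apply the polynomial-time reduction to a language in EXP that cannot be decided in time $O(2^t)$ on inputs of length $t$.
\end{proof}

The conjecture in~\cite{beyond} concerns maximin strategies.
A single entry of such a strategy is already hard to find, whichever maximin strategy is chosen.

\begin{corollary}\label{cor:entry}
Consider priority tie-breaking.
Given a game, a battlefield, and an error in binary, it is EXP-hard to approximate the probability with which some maximin strategy of player~2 puts its whole budget on that battlefield.
\end{corollary}

\begin{proof}
Let $\lambda=1-\val(\cG)$ in the constructed game, and fix any maximin strategy $x'$ of player~2.
Let $\rho$ be the probability that $x'$ plays the check.
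We show that $\rho=\lambda$.
Every evader strategy has positive risk, so $\lambda>0$ by Lemma~\ref{lm:transfer}(a).
Player~1 can put $h+1$ resources on the capital and attack two random probes and $k-2$ random reservoir battlefields.
Hence $\lambda\le2h/N+\xi\le1/4$.

By averaging, player~1 has a maximin strategy $x$ that is invariant under permutations of $R$.
It occupies each reservoir battlefield with probability at most $B_1/|R|\le\xi$.
Suppose that some $b$ in the support of $x'$ has a resource in the reservoir.
Move that resource to a uniformly random probe.
Its removal costs player~2 at most $\xi$ against $x$.
With probability at least $1-2\lambda\ge1/2$, the allocation drawn from $x$ is regular and defeats $b$.
Such an allocation has a single resource on some probe, and now loses with probability at least $1/N$.
The move therefore gains at least $1/(2N)-\xi>0$, although $b$ is a best response to $x$.
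So $x'$ never uses the reservoir.

It follows that the decoy loses to $x'$ with probability exactly $\rho$, and hence $\rho\ge\lambda>0$.
The check is then a best response to $x$, so it defeats some allocation $a$ in the support of $x$.
This allocation is a best response to $x'$ and loses to it with probability $\lambda$.
Thus $\lambda\ge\rho$.
\end{proof}

\paragraph{Size of equilibria.}
In the additive game, every mixed strategy is equivalent to one of polynomial support.
This fails for the majority objective, under both tie-breaking rules.

\begin{corollary}\label{cor:support}
For every $\ell\ge50$, there is a majority Blotto game of size $\poly(\ell)$ and an error $2^{-\poly(\ell)}$ such that player~1 uses at least $2^\ell$ allocations in every equilibrium with at most that error.
Moreover, unless $\mathrm{EXP}=\mathrm{PSPACE}$, the strategies of an $\eps$-NE cannot always be sampled by circuits of size polynomial in the length of the game and $\log(1/\eps)$.
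\end{corollary}

\begin{proof}
Apply the construction to $V_1=\{0,1\}^\ell$ and $V_2=V_3=\emptyset$, with all singletons as edges.
This is a yes-instance, so player~1's strategy in any $(\eps/2)$-NE guarantees $p-\eps$.
Lemmas~\ref{lm:transfer}(a) and~\ref{lm:no} give edge weights of defect less than $1$ with no larger support.
Such weights are positive on all $2^\ell$ edges.

For the second claim, polynomial space suffices to enumerate all circuits of a given polynomial size and to compute the payoff that each one guarantees.
If small samplers always existed, the best such guarantee would decide the value problem.
\end{proof}

\section{Membership in EXP}\label{sec:member}

The upper bounds are standard, and we include them to complete the picture.

\begin{theorem}\label{thm:member}
Under either tie-breaking rule, the exact value and a pair of maximin strategies can be computed in exponential time, even if the budgets are written in binary.
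Hence the value problem, and the problem of deciding whether $\val(\cG)\ge p$, are EXP-complete.
\end{theorem}

\begin{proof}
Player $i$ has at most $(B_i+1)^m$ allocations, which is exponential in the input length.
Write down the payoff matrix and solve the two maximin linear programs.
Hardness is Theorem~\ref{thm:hard}.
\end{proof}

\paragraph{Remark on the precision.}
Suppose that $1/\eps$ is written in unary.
By Hoeffding's inequality and a union bound, some multiset of $O(m\log(B_2+1)/\eps^2)$ allocations guarantees $\val(\cG)-\eps/3$ when played uniformly~\cite{ly}.
One can guess this multiset and test it against every reply, so the value problem lies in (promise) $\Sigma_2^p$.
Theorem~\ref{thm:hard} therefore does not extend to inverse-polynomial error unless $\mathrm{EXP}=\Sigma_2^p$.

\section{Conclusion and Open Problems}

We proved that the two-player discrete Colonel Blotto game with a majority objective is EXP-complete, confirming the conjecture of~\cite{beyond}.
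The same instances can be solved in polynomial time under the additive objective.

Our reduction uses large values and a small error.
The complexity with unary values is open, as is the exact complexity at constant or inverse-polynomial error.
The budgets in our games are unequal, and we do not know how hard it is to find an equilibrium of the symmetric game.
Finally, resolving each tie by an independent coin flip is equivalent to equal splitting under the additive objective, but not under the majority objective.
Our proof does not cover that rule, or continuous budgets.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lm:cover}}\label{app:cover}

The notation of this subsection is independent of Section~\ref{sec:hard}.
Fix a language in EXP and an input.
For some $n$ polynomial in the input length, a one-tape machine decides this input within $2^n$ steps on a circular tape of $2^n$ cells, and then stays in its final configuration.
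Encode the content of a cell, including the head and state if present, by a constant number $s$ of bits.
Encode a blank cell without the head by $0^s$.
The next content of a cell is a fixed function of that cell and its two neighbors.
We may assume that the first bit of cell $0$ at time $2^n$ is $1$ exactly when the input is accepted.

\paragraph{Low-degree encoding.}
Let $d=3sn^2+n$ and $T=(n+1)2^n$.
Let $\mathbb F$ be a field of characteristic two with $|\mathbb F|\ge4dT$ and $\log|\mathbb F|=O(n)$.
Such a field can be constructed in polynomial time~\cite{shoup}.
Index the cells by $\{0,1\}^n$.
The cyclic successor and predecessor maps have coordinates $p_i+\prod_{j<i}p_j$ and $p_i+\prod_{j<i}(1+p_j)$, of degree at most $n$.

We define polynomial maps $P_0,\dots,P_T\colon\mathbb F^n\to\mathbb F^s$.
Let $P_0$ be the multilinear extension of the initial tape.
It can be evaluated in polynomial time, since only polynomially many cells are nonzero.
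Each step of the machine corresponds to $n+1$ consecutive maps.
The first applies the multilinear extension of the local rule to the values of the previous map at $p$, its successor, and its predecessor.
Then, for $i=1,\dots,n$, we replace the current map $P$ by
\[
(1+p_i)\,P|_{p_i=0}+p_i\,P|_{p_i=1}.
\]
After these $n$ replacements we have the multilinear extension of the next tape.
The first map of each step has degree at most $3sn^2$, and each replacement adds at most one.
So all degrees are at most $d$.
The first coordinate of $P_T(0)$ records acceptance.

For $t\ge1$, the value $P_t(p)$ is computed in polynomial time from the values of $P_{t-1}$ at three points, not necessarily distinct.
Let $\gamma_{t,p}\colon\mathbb F\to\mathbb F^n$ be the curve of degree at most two that passes through them at three fixed distinct parameters $z_1,z_2,z_3$.

\paragraph{An exact cover instance.}
Call each pair $(t,p)$ a \emph{node}.
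A node $(0,p)$ has a single \emph{label}, whose \emph{output} is $P_0(p)$.
For $t\ge1$, the labels of $(t,p)$ are the $s$-tuples $f$ of univariate polynomials of degree at most $2d$.
The output of $f$ is obtained by applying the rule for $P_t(p)$ to $f(z_1),f(z_2),f(z_3)$.
The \emph{true label} $P_{t-1}\circ\gamma_{t,p}$ has the correct output $P_t(p)$.
At node $(T,0)$, delete every label whose output does not have first coordinate $1$.

The \emph{columns} are the triples $(t,p,f)$ of a node and one of its labels.
The \emph{rows} are the following sets of columns.
\begin{itemize}
\item For each node, one row contains all columns of that node.
\item For each node $(t,p)$ with $t\ge1$, each $z\in\mathbb F$, and each $o\in\mathbb F^s$, one row contains the columns $(t,p,f)$ with $f(z)\ne o$ and the columns of node $(t-1,\gamma_{t,p}(z))$ with output $o$.
\end{itemize}
If the input is accepted, the true labels, together with the labels at $t=0$, meet every row exactly once.

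Now suppose that nonnegative weights on the columns give every row a total within $\delta$ of $1$.
Let $e_t$ be the maximum over $p$ of one minus the weight of the labels of $(t,p)$ with correct output.
Then $e_0\le\delta$.
Fix a node $(t,p)$ with $t\ge1$.
For each $z$, consider the row with $o=P_{t-1}(\gamma_{t,p}(z))$.
It shows that the labels that differ from the true label at $z$ have weight at most $e_{t-1}+\delta$.
Every label other than the true one differs from it on at least a fraction $\rho=1-2d/|\mathbb F|$ of the points $z$.
Averaging over $z$, these labels have total weight at most $(e_{t-1}+\delta)/\rho$.
The node has total weight at least $1-\delta$, so
\[
e_t\le(e_{t-1}+2\delta)/\rho.
\]
Since $\rho^T\ge1/2$, we get $e_T\le2(2T+1)\delta\le6T\delta$.
If the input is rejected, no label of $(T,0)$ has the correct output, and hence $\delta\ge1/(6T)$.

\paragraph{Three classes.}
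Name the rows and the columns by $\beta$-bit strings, where $\beta\ge17$ is polynomial in $n$ and $2^\beta\ge24T$.
The valid names, and whether a row contains a column, can be decided in polynomial time.
Let $V_3$ be the set of rows.
For each column $c$ and each $i\in\mathbb Z/2^\beta\mathbb Z$, create vertices $(c,i)_1\in V_1$ and $(c,i)_2\in V_2$, and two edges.
The \emph{on-edge} contains $(c,i)_1$ and $(c,i)_2$, and also the vertex $i\in V_3$ if $i$ names a row that contains $c$.
The \emph{off-edge} contains $(c,i+1)_1$ and $(c,i)_2$.
Pad all vertex names to $\ell=3\beta$ bits.
Circuits for this hypergraph can be built in polynomial time.

If the input is accepted, take the on-edges of the columns selected above and the off-edges of all other columns.
These edges partition the vertices.

If the input is rejected, consider edge weights of defect $\delta$.
Comparing the vertices $(c,i)_2$ and $(c,i+1)_1$ shows that consecutive on-edges of $c$ differ in weight by at most $2\delta$.
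Give column $c$ the weight of its on-edge at $i=0$.
Every row then has total within $\delta+2^\beta\cdot2^{\beta+1}\delta\le2^{2\beta+2}\delta$ of $1$.
Therefore $\delta\ge1/(24T\cdot2^{2\beta})\ge2^{-\ell}$.
\qed

\subsection{Proof of Lemma~\ref{lm:transfer} for equal splitting}\label{app:split}

Recall that $B_2=n+h$, $B_1=B_2+2k$, $n\ge100k$, and $k\ge h+2$.
Say that a player gets two \emph{points} for each core battlefield it takes and one point for each that it ties.
Suppose a player takes the capital outright.
\begin{itemize}
\item With at least $2k+1$ points, it wins, since $kG+G/2>\theta$.
\item With $2k$ points and at least half of a village, it wins, since $kG+\omega/2>\theta$.
\item With at most $2k-1$ points, it loses, since $kG-G/2+2g(U)+h\omega<\theta$.
\end{itemize}

\paragraph{Part (a).}
There are three checks.
The first puts one resource on every battlefield except the capital.
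The second puts everything on the capital.
The third puts one resource on each of $8k$ fixed core battlefields and the rest on the capital.

Let $a$ be regular, and suppose that $a_0<B_2$.
The second check takes the capital and gets a point for every core battlefield that $a$ leaves empty.
So $a$ occupies at least $n-2k$ core battlefields.
Beyond one resource on each of these, it has at most $4k+h\le5k$ resources.
Hence $a_0\le5k<B_2-8k$, and at most $5k$ core battlefields have $a_j\ge2$.
The third check then takes the capital and gets at least $3k$ points, contradicting regularity.

Thus $a_0\ge B_2$.
Against the first check, $a$ takes the capital and gets $\min(a_j,2)$ points on core battlefield $j$.
It needs $2k$ points and has at most $2k$ resources outside the capital.
So it places exactly $2k$ resources on the core, at most two on each battlefield, and the sum of $v_ja_j/2$ over the core is at least $\theta$.
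Let $T$ consist of the $k$ most valuable core battlefields that it occupies.
The coefficients $a_j/2$ lie in $[0,1]$ and sum to $k$, so $v(T)\ge\theta$.
Therefore $S(a)=T\cap U$ is feasible.

Let $b^Z$ put two resources on each battlefield of $Z$ and one on every other core battlefield.
If $Z$ meets $S(a)$, then $a$ gets at most $2k-1$ points and loses.

\paragraph{Part (b).}
We use the following strategies, where reservoir battlefields are chosen uniformly at random.
\begin{center}
\begin{tabular}{c|c|l}
 & capital & other battlefields\\ \hline
$x_0$ & $B_2$ & two resources on each battlefield of $T^*$\\
$x_1$ & $B_2$ & two on each of $k$ reservoir battlefields\\
$x_2$ & $B_2-1$ & two on each of $k$ reservoir battlefields, and one on another in $R$\\
$x_3$ & $2k$ & one on every core battlefield and every village
\end{tabular}
\end{center}
Call $x_0,x_1,x_2$ \emph{sparse}.
Fix an allocation $b$ of player~2.
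Let $e$ and $e'$ be the numbers of core battlefields and villages that it leaves empty.
Let $t$ be the sum of $\max(b_j-1,0)$ over the core.
The budget constraint gives
\begin{equation}\label{eq:budget}
t\le e+e'-b_0.
\end{equation}
For an allocation drawn from a sparse strategy, let $X$ be the sum of $|b_j-1|$ over the core battlefields it occupies.
An unoccupied battlefield with $b_j=0$ gives player~1 one point.
An occupied battlefield gives at least $a_j$ points if $b_j=0$, and at least $a_j-(b_j-1)$ points otherwise.
Hence
\begin{equation}\label{eq:points}
\text{a sparse strategy gets at least $2k+e-X$ points.}
\end{equation}
We verify \eqref{eq:decoy} by cases.

\medskip\noindent
Case $b_0=B_2$.
The strategies $x_0$ and $x_1$ lose no battlefield and take some outright, so they win.
Against $x_3$, player~2 receives nothing but the capital and loses.
Only $x_2$ can fail to win.

\medskip\noindent
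Case $2k\le b_0<B_2$.
By \eqref{eq:budget}, $X\le t+k+1\le e+h-k+1$.
By \eqref{eq:points}, every sparse strategy gets at least $3k-h-1\ge2k+1$ points.
It therefore wins if it takes the capital.
The only exception is $x_2$ when $b_0=B_2-1$.
In that case the capital is tied, $x_2$ takes at least $k$ core battlefields, and player~2 takes at most one battlefield, of value at most $2G$.
So $x_2$ wins as well, and only $x_3$ can fail to win.

\medskip\noindent
Case $b_0<2k$.
All four strategies take the capital.
At most $B_2/2$ battlefields have $b_j\ge2$, so $x_3$ gets at least $(n-h)/2\ge2k+1$ points and wins.
There are three subcases for the sparse strategies.
\begin{itemize}
\item Suppose $e=e'=0$.
Then $b$ is the first check.
The strategy $x_0$ receives $v(T^*)>\theta$ on the core, and $x_2$ gets $2k+1$ points.
Only $x_1$ can fail to win.

\item Suppose $e=0$ and $e'\ge1$.
Every sparse strategy receives half of a village.
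It wins unless it meets the set $Z$ of core battlefields with $b_j\ge2$.
By \eqref{eq:budget}, $|Z|\le h$, so Lemma~\ref{lm:reservoir} gives \eqref{eq:decoy}.

\item Suppose $e\ge1$.
By \eqref{eq:points}, a sparse strategy wins unless $X\ge e+\min(e',1)$.
The sum of $|b_j-1|$ over the whole core is $e+t\le2e+e'$.
If a sparse strategy occupies each core battlefield with probability at most $\mu$, then Markov's inequality bounds its loss by
\[
\mu\cdot\frac{2e+e'}{e+\min(e',1)}\le\mu\cdot\frac{h+2}{2}.
\]
We may take $\mu=\xi/h$ for $x_1$ and $x_2$.
By Lemma~\ref{lm:yes} and $\xi\le2\eta$, we may take $\mu=2\eta/h$ for $x_0$.
Since $\lambda_*\ge1.9\eta$, the left side of \eqref{eq:decoy} is at most $1.1/1.9+2\xi<1$.
\qed
\end{itemize}

\end{document}
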